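\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\parskip \smallskipamount

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\def\P{\mathbf{P}}
\def\E{\mathbf{E}}
\def\GG{\mathcal{G}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\oo}[1]{\overline{#1}}
\newcommand{\defn}{:=}

\title{A Short Proof of the Principle of the Single Big Jump for Conditionally Independent Summands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{quotation}\small
Foss and Richards gave conditions under which sums of conditionally independent random variables with a subexponential reference tail obey \textit{the principle of the single big jump}. We give a short proof of their results under the same conditions. We weight the error of the single big jump approximation for $n$ summands by $q^n$, take the supremum over $n$, and show that the resulting function of the level satisfies a contraction inequality. The asymptotics for deterministic sums, the Kesten bound and the asymptotics for random sums all follow at once from this one estimate.
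\end{quotation}

\section{Introduction}

When a sum of independent subexponential random variables is very large, the usual cause is one very large term. For a fixed number of terms this goes back to Chistyakov \cite{Ch}, and the standard passage to a random number of terms rests on a bound of Kesten (see \cite{AN}). Several extensions to dependent terms are known. Ko and Tang \cite{KoT} and Geluk and Tang \cite{GT} bound certain conditional tails by constant multiples of the unconditional ones. Foss and Richards \cite{FR} assume that the terms are independent given a $\sigma$-algebra, and let the conditional tails exceed a reference tail by a factor that may grow with the level. Konstantinides, Passalidis and Xu \cite[Section 2.2]{KPX} give a recent comparison of the two approaches.

The proof in \cite{FR}, which is the only one we know of for these results, has three stages. Deterministic sums are treated by two conditioning arguments, one for each bound, and an induction. An extension of Kesten's bound is then proved separately, by a third conditioning argument, an integration by parts and a second induction; this is the longest stage. Finally, the two results are combined to treat random sums. This raises a question: \textit{can one estimate do the work of all three stages?}

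We show that it can. Let $S_n=X_1+\cdots+X_n$, with $S_0=0$, and let $F$ be the reference distribution. For $0<q<1$ and $x\geq 0$ put
\begin{equation}\label{defD}
e_n(x) \defn \P(S_n>x)-\sum_{i=1}^n\P(X_i>x), \qquad
D(x) \defn \sup_{n\geq 0}\frac{q^n|e_n(x)|}{\oo{F}(x)}.
\end{equation}
All the results in question say that $D$ is bounded or that $D(x)\to0$. Adding a summand multiplies the weight by $q$, while it increases the relative error by a factor of at most $1+o(1)$, apart from small additive terms. This gives
\begin{equation}\label{idea}
D(x)\leq (q+o(1))\sup_{h(x)\leq t\leq x}D(t)+o(1)
\end{equation}
for a function $h(x)\to\infty$, and \eqref{idea} forces $D(x)\to0$. The proof uses the dependence structure once and has no induction on $n$. Kesten's bound becomes a consequence and needs no argument of its own.

The ingredients have precedents. The conditioning in Lemma \ref{two} is that of \cite{FR}. Splitting off the symmetric event that both parts of a sum exceed $h(x)$, and comparing tails on that event, is taken from the work of Foss, Korshunov and Zachary \cite[Section 2]{FKZ} on independent variables. Kalashnikov and Tsitsiashvili \cite{KT} and Richards \cite[Section 3]{R} used inequalities of the form \eqref{idea} to bound the relative error for a geometric sum of i.i.d.\ variables. They rely on the fact that such a sum, given that it has a second term, keeps its distribution when the first term is removed. Our contribution is to take the weighted supremum in \eqref{defD}, which needs no such identity. It therefore applies to dependent terms with different distributions, and it controls every $n$ at once.

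In Section 2 we give the assumptions, the results for non-negative summands, and the complete proofs. Section 3 contains an example which shows how far the assumption on the marginal tails can be relaxed. Section 4 deals with summands of either sign, and Section 5 lists notation and standard definitions.

\section{Assumptions, Results and Proofs}

Fix a subexponential distribution $F$ on $[0,\infty)$ and a non-decreasing function $h$ with $0<h(x)<x/2$, $h(x)\to\infty$ and
\begin{equation}\label{lt}
\oo{F}(x-h(x))\sim\oo{F}(x).
\end{equation}
When the level $x$ is clear we write $h$ for $h(x)$. Let $X_1,X_2,\ldots$ be non-negative random variables with distribution functions $F_1,F_2,\ldots$, and let $\GG$ be a $\sigma$-algebra of events. The following are the assumptions of \cite{FR}.

\begin{enumerate}
\item[(D1)] Given $\GG$, the variables $X_1,X_2,\ldots$ are independent.
\item[(D2)] For each $i$, $\oo{F}_i(x)/\oo{F}(x)\to c_i\in[0,\infty)$. There are constants $c$ and $x_0$ such that $\oo{F}_i(x)\leq c\oo{F}(x)$ for all $i$ and all $x>x_0$.
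\item[(D3)] There are a non-decreasing function $r\geq0$ and events $B_i(x)\in\GG$, increasing in $x$, such that for all $i$ and $x$
\[
\P(X_i>x\mid\GG)\leq r(x)\oo{F}(x)\quad\textrm{almost surely on }B_i(x),
\]
and
\begin{enumerate}
\item[(i)] $\sup_i\P(\oo{B}_i(h(x)))=o(\oo{F}(x))$;
\item[(ii)] $r(x)\oo{F}(h(x))\to0$;
\item[(iii)] $r(x)\int_{h(x)}^{x-h(x)}\oo{F}(x-y)F(dy)=o(\oo{F}(x))$.
\end{enumerate}
\end{enumerate}

\begin{remark}
A finite family is included by setting the remaining $X_i$ equal to zero. The uniformity in $i$ is then automatic.
\end{remark}

\begin{remark}\label{weak}
We increase $c$, if necessary, so that $c\geq1/\oo{F}(x_0)$. Then (D2) and \eqref{lt} give, for each $i$,
\begin{equation}\label{marg}
\oo{F}_i(x)\leq c\oo{F}(x)\ \textrm{ for all }x\geq0,\qquad
\P(x-h<X_i\leq x)=o(\oo{F}(x)).
\end{equation}
We use (D2) only through \eqref{marg}, except in the formulae that contain the $c_i$.
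\end{remark}

Our main estimate is the following.

\begin{proposition}\label{main}
Assume (D1), (D2) and (D3), and let $0<q<1$. Then the function $D$ in \eqref{defD} is bounded on $[0,\infty)$, and $D(x)\to0$ as $x\to\infty$.
\end{proposition}

It gives Proposition 2.1, Lemma 2.1 and Proposition 2.2 of \cite{FR}, which are the three parts of the next statement.

\begin{proposition}[Foss and Richards]\label{FRthm}
Assume (D1), (D2) and (D3).
\begin{enumerate}
\item[(a)] For each $n\geq1$,
\[
\P(S_n>x)=\sum_{i=1}^n\oo{F}_i(x)+o(\oo{F}(x))=\Big(\sum_{i=1}^nc_i+o(1)\Big)\oo{F}(x).
\]
\item[(b)] For each $\epsilon>0$ there is a constant $V$ such that, for all $n\geq1$ and $x\geq0$,
\[
\P(S_n>x)\leq V(1+\epsilon)^n\oo{F}(x).
\]
\item[(c)] If $\tau$ is a counting random variable, independent of the sequence $(X_i)$, with $\E e^{\gamma\tau}<\infty$ for some $\gamma>0$, then
\[
\P(S_\tau>x)=\E\sum_{i=1}^\tau\oo{F}_i(x)+o(\oo{F}(x))=\Big(\E\sum_{i=1}^\tau c_i+o(1)\Big)\oo{F}(x).
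\]
\end{enumerate}
\end{proposition}

When the constant in (a) or (c) is positive, the three expressions there are asymptotically equivalent, which is the form used in \cite{FR}.

We turn to the proofs. All use of (D1) and (D3) is confined to one lemma about the symmetric set
\[
A_x\defn\{(u,v):\ u>h,\ v>h,\ u+v>x\}.
\]

\begin{lemma}\label{two}
There is a function $\delta(x)\to0$ such that the following holds for all $x>0$, $n\geq1$ and $a\geq0$. If $Z$ is a measurable function of $X_1,\ldots,X_{n-1}$ and $\P(Z>t)\leq a\oo{F}(t)$ for all $t\in[h,x]$, then
\[
\P((Z,X_n)\in A_x)\leq(1+a)\delta(x)\oo{F}(x).
\]
\end{lemma}

\begin{proof}
For $u>h$ put $g(u)\defn\max(h,x-u)\in[h,x-h]$. Then $(u,v)\in A_x$ if and only if $u>h$ and $v>g(u)$.

Since $r$ and $B_n$ are monotone, on $B_n(h)$ we have $\P(X_n>t\mid\GG)\leq r(x)\oo{F}(t)$ for $h\leq t<x$. For a regular conditional distribution this holds for all such $t$ outside one null set, by taking rational $t$ and using right-continuity. By (D1), conditioning on $Z$ as well as $\GG$ does not change the distribution of $X_n$. Hence, if $Y$ has distribution $F$ and is independent of $Z$,
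\[
\P((Z,X_n)\in A_x)\leq\P(\oo{B}_n(h))+r(x)\P((Z,Y)\in A_x).
\]
Now condition on $Y$. By the symmetry of $A_x$,
\[
\P((Z,Y)\in A_x)=\int_h^\infty\P(Z>g(y))F(dy)\leq aJ(x),
\]
where
\[
J(x)\defn\int_h^\infty\oo{F}(g(y))F(dy)=\int_h^{x-h}\oo{F}(x-y)F(dy)+\oo{F}(h)\oo{F}(x-h).
\]
So we may take $\delta(x)=\big(\sup_i\P(\oo{B}_i(h))+r(x)J(x)\big)/\oo{F}(x)$, which tends to zero by (D3) and \eqref{lt}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Put $\kappa\defn\sup_n nq^n$. Since $|e_n|\leq n$, we have $D(x)\leq\kappa/\oo{F}(x)$, so $D$ is bounded on bounded intervals. Put $M(x)\defn\sup_{h\leq t\leq x}D(t)$.

For $n\geq1$ let $p_n\defn\P((S_{n-1},X_n)\in A_x)$. If $S_n>x$, then one of $S_{n-1}$ and $X_n$ exceeds $x-h$, or else the pair lies in $A_x$. The pair also lies in $A_x$ if both exceed $x$. Therefore
\begin{align*}
\P(S_n>x)&\leq\P(S_{n-1}>x-h)+\oo{F}_n(x-h)+p_n,\\
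\P(S_n>x)&\geq\P(S_{n-1}>x)+\oo{F}_n(x)-p_n.
\end{align*}
Subtracting $\sum_{i\leq n}\oo{F}_i(x)$ from both lines, we obtain
\begin{equation}\label{step}
|e_n(x)|\leq\max\{|e_{n-1}(x-h)|,|e_{n-1}(x)|\}+\sum_{i=1}^n\P(x-h<X_i\leq x)+p_n.
\end{equation}
For $t\in[h,x]$ we have $|e_{n-1}(t)|\leq q^{1-n}M(x)\oo{F}(t)$. This bounds the first term in \eqref{step} by $q^{1-n}M(x)\oo{F}(x-h)$. It also shows that Lemma \ref{two} applies to $Z=S_{n-1}$ with $a=cn+q^{1-n}M(x)$. Multiply \eqref{step} by $q^n/\oo{F}(x)$ and take the supremum over $n$. As $e_0=0$, this gives
\begin{equation}\label{contr}
D(x)\leq\Big(q\,\frac{\oo{F}(x-h)}{\oo{F}(x)}+\delta(x)\Big)M(x)+\eta(x),
\end{equation}
where
\[
\eta(x)\defn(1+c\kappa)\delta(x)+\sum_{i\geq1}q^i\,\frac{\P(x-h<X_i\leq x)}{\oo{F}(x)}.
\]
By \eqref{marg}, the $i$th term of the series tends to zero and is at most $cq^i\oo{F}(x-h)/\oo{F}(x)$. So $\eta(x)\to0$, and \eqref{contr} is the inequality \eqref{idea}.

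Fix $\lambda\in(q,1)$, and choose $x_1$ so that $D(x)\leq\lambda M(x)+1$ for $x\geq x_1$. The finite quantity $m(y)\defn\sup_{0\leq t\leq y}D(t)$ satisfies $m(y)\leq\max\{m(x_1),\lambda m(y)+1\}$. Hence $D$ is bounded by $\max\{m(x_1),1/(1-\lambda)\}$. Since $h(x)\to\infty$, \eqref{contr} now gives $\limsup D(x)\leq q\limsup D(x)<\infty$, and so $D(x)\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{FRthm}]
By definition, $|e_n(x)|\leq q^{-n}D(x)\oo{F}(x)$. This gives (a). With $q=1/(1+\epsilon)$ it gives (b), with $V=c\kappa+\sup D$. With $q=e^{-\gamma}$ it gives
\[
\Big|\P(S_\tau>x)-\E\sum_{i=1}^\tau\oo{F}_i(x)\Big|\leq\E|e_\tau(x)|\leq D(x)\oo{F}(x)\,\E e^{\gamma\tau},
\]
which is the first equality in (c). The second holds because $\oo{F}_i/\oo{F}\leq c$ and $\E\tau<\infty$.
\end{proof}

\begin{remark}
A reader who wants only (a) can stop at \eqref{step}. If $e_{n-1}(x)=o(\oo{F}(x))$, then Lemma \ref{two} applies to $S_{n-1}$ with a constant $a$, and all three terms on the right of \eqref{step} are $o(\oo{F}(x))$.
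\end{remark}

\section{An Example with Weakly Equivalent Tails}

Remark 2.4 of \cite{FR} states, without proof, that the limits in (D2) may be replaced by the requirement that the $F_i$ be subexponential with $\oo{F}_i\asymp\oo{F}$, keeping the uniform upper bound. By our Remark \ref{weak}, the proof above covers this case provided that $\oo{F}_i(x-h(x))\sim\oo{F}_i(x)$ for each $i$. The following example, which is not used elsewhere, shows that this proviso cannot simply be omitted.

Let $\oo{F}(x)=1/x$ for $x\geq1$. Let $\P(K=k)=2^{-k}$ for $k\geq1$, and $\GG=\sigma(K)$. Given $K=k$, let $X_1$ be uniform on $(4^k,4^k+k)$ with probability $2^{-k}$, and zero otherwise. Let $X_2=K+Y$, where $Y$ has distribution $F$ and is independent of $(K,X_1)$. Then (D1) holds, and $\oo{F}_2\sim\oo{F}$.

On $[4^k,4^{k+1}]$ the tail $\oo{F}_1$ lies between $\frac13 4^{-k}$ and $\frac43 4^{-k}$, and the density of $F_1$ is at most $4^{-k}/k$. So $F_1$ is long-tailed and $\oo{F}_1\asymp\oo{F}$. Thus $F_1$ and $F_2$ are subexponential (see Section 5).

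For (D3), take $h(x)=\min(x^{3/4},x/3)$ and $r(x)=2\sqrt{1+x}$. Let $B_1(x)$ be the whole space and $B_2(x)=\{K\leq x/2\}$. We have $\P(X_1>x\mid\GG)\leq\min(1,\sqrt{2/x})$ everywhere, and $\P(X_2>x\mid\GG)\leq2\oo{F}(x)$ on $B_2(x)$. Conditions (i) and (ii) are immediate. The integral in (iii) is at most $2\oo{F}(h)\oo{F}(x/2)=O(x^{-7/4})$, so (iii) holds too.

Now let $x=4^k+k$. Each of the disjoint events $\{X_1>4^k\}$ and $\{X_1\leq4^k,\ Y>x\}$ implies $S_2>x$, the first because it forces $K\geq k$. As $k\to\infty$, therefore,
\[
\P(S_2>x)\geq\big(\tfrac73+o(1)\big)4^{-k},\qquad\textrm{whereas}\qquad
\oo{F}_1(x)+\oo{F}_2(x)\sim\tfrac43\,4^{-k}.
\]

\section{Real-valued Summands}

For summands of either sign, \cite{FR} adds one assumption.
\begin{enumerate}
\item[(D4)] For each pair $i\neq j$, $\P(X_i>x+h(x),\ X_j\leq-h(x))=o(\oo{F}(x))$.
\end{enumerate}
The next statement contains Proposition 5.1, Lemma 5.1 and Proposition 5.2 of \cite{FR}.

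\begin{proposition}\label{real}
The conclusions of Propositions \ref{main} and \ref{FRthm} hold for real-valued $X_i$ satisfying (D1), (D2), (D3) and (D4).
\end{proposition}

\begin{proof}
The proof of Proposition \ref{FRthm} did not use the sign of the summands, so we need only consider $D$. The variables $X_i^+$ satisfy (D1), (D2) and (D3), they have the same tails as the $X_i$ on $[0,\infty)$, and $S_n\leq X_1^++\cdots+X_n^+$. By Proposition \ref{main}, $\sup_nq^ne_n(x)^+/\oo{F}(x)$ is bounded and tends to zero.

For the negative part we have $q^ne_n(x)^-/\oo{F}(x)\leq cnq^n$. It is therefore enough to show that $e_n(x)^-=o(\oo{F}(x))$ for each fixed $n$. Put $z_k=x+kh(x)$. If one of $X_1,\ldots,X_n$ exceeds $z_n$ and the others exceed $-h$, then $S_n>x$. By Bonferroni's inequality, with all indices at most $n$,
\begin{align*}
\P(S_n>x)\geq\sum_i\oo{F}_i(z_n)&-\sum_{i<j}\P(X_i>z_n,\ X_j>z_n)\\
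&-\sum_{i\neq j}\P(X_i>x+h,\ X_j\leq-h).
\end{align*}
The second sum is $o(\oo{F}(x))$ by Lemma \ref{two}, applied to the pairs $(X_i^+,X_j^+)$ with $a=c$. The third is $o(\oo{F}(x))$ by (D4). For the first, $h(z_k)\geq h(x)$, so \eqref{marg} gives
\[
\oo{F}_i(x)-\oo{F}_i(z_n)\leq\sum_{k=1}^n\P(z_k-h(z_k)<X_i\leq z_k)=o(\oo{F}(x)).\qedhere
\]
\end{proof}

\section{Notation and Definitions}

\subsection{Notation}
We write $\oo{F}=1-F$ for the tail of a distribution function, $\oo{B}$ for the complement of an event, and $u^{\pm}=\max(\pm u,0)$. The integral $\int_a^b$ is taken over $(a,b]$. Limits are as $x\to\infty$ unless another variable is named. For positive functions, $f_1\sim f_2$ means that $f_1/f_2\to1$, and $f_1\asymp f_2$ (weak equivalence) means that $f_1/f_2$ is eventually bounded away from zero and infinity. A counting random variable takes values in $\{0,1,2,\ldots\}$.

\subsection{Definitions}
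Let $F$ be a distribution on $[0,\infty)$ with $\oo{F}(x)>0$ for all $x$. It is \textit{long-tailed} if $\oo{F}(x+1)\sim\oo{F}(x)$, and \textit{subexponential} if $\oo{F*F}(x)\sim2\oo{F}(x)$. A long-tailed distribution whose tail is weakly equivalent to a subexponential tail is itself subexponential. This result of Kl\"uppelberg (see \cite[Section 4]{FKZ}) is needed only in Section 3.

\begin{thebibliography}{99}

\bibitem{AN}
K. B. Athreya and P. E. Ney,
Branching Processes,
Springer, Berlin, 1972.

\bibitem{Ch}
V. P. Chistyakov,
A theorem on sums of independent positive random variables and its applications to branching random processes,
Theory of Probability and Its Applications 9 (1964) 640--648.

\bibitem{FKZ}
S. Foss, D. Korshunov and S. Zachary,
Convolutions of long-tailed and subexponential distributions,
Journal of Applied Probability 46 (2009) 756--767; arXiv:0810.1994.

\bibitem{FR}
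S. Foss and A. Richards,
On sums of conditionally independent subexponential random variables,
Mathematics of Operations Research 35 (2010) 102--119. Statements are cited from the preprint, arXiv:0806.0490.

\bibitem{GT}
J. Geluk and Q. Tang,
Asymptotic tail probabilities of sums of dependent subexponential random variables,
Journal of Theoretical Probability 22 (2009) 871--882.

\bibitem{KT}
V. Kalashnikov and G. Tsitsiashvili,
Tails of waiting times and their bounds,
Queueing Systems 32 (1999) 257--283.

\bibitem{KoT}
B. Ko and Q. Tang,
Sums of dependent nonnegative random variables with subexponential tails,
Journal of Applied Probability 45 (2008) 85--94.

\bibitem{KPX}
D. G. Konstantinides, C. D. Passalidis and H. Xu,
Asymptotics for a nonstandard risk model with multivariate subexponential claims and constant interest force,
arXiv:2603.09211 (2026).

\bibitem{R}
A. Richards,
On upper bounds for the tail distribution of geometric sums of subexponential random variables,
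Queueing Systems 62 (2009) 229--242; arXiv:0805.4548.

\end{thebibliography}
\end{document}
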